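# A short proof of the sharp Triebel–Lizorkin estimates for fractional seminorms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dughayshim compared the difference seminorm $W^s_{p,q}$ and the harmonic extension seminorm $E^s_{p,q}$ with Triebel–Lizorkin seminorms, with sharp constants as $s\to1$. We give a short proof that treats both seminorms at once. Multiplying and dividing by their symbols shows that each is equivalent, uniformly in $s$, to a single truncated square function. The sharp constants then come from elementary inequalities for the convolution of two sequences. The proof also removes one of the original hypotheses and gives the inequality $[f]_{E^s_{p,q}}\lesssim[f]_{W^s_{p,q}}$, which had been left open.

## 1. Introduction

Throughout, $1<p,q<\infty$, $0<s<1$, $\varepsilon=1-s$, and $f\in\mathscr S(\mathbb R^n)$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $m(D)f=(m\hat f)^\vee$. Let $P_t=e^{-t|D|}$ be the Poisson semigroup.

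Fix a smooth $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $j\in\mathbb Z$ put
$$\varphi_j(\xi)=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi),\qquad \Delta_j=\varphi_j(D),\qquad \tilde\varphi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1},$$
so that $\tilde\varphi_j\varphi_j=\varphi_j$. The seminorms to be compared are
$$[f]_{W^s_{p,q}}=\Big\|\Big(\int_{\mathbb R^n}\frac{|f(\cdot+z)-f|^q}{|z|^{n+sq}}\,dz\Big)^{1/q}\Big\|_p,\qquad
[f]_{E^s_{p,q}}=\Big\|\Big(\int_0^\infty|t^{1-s}\partial_tP_tf|^q\,\frac{dt}t\Big)^{1/q}\Big\|_p,$$
$$[f]_{\dot F^s_{p,q}}=\Big\|\Big(\sum_j|2^{js}\Delta_jf|^q\Big)^{1/q}\Big\|_p .$$
As usual, another choice of Littlewood–Paley projections changes the last seminorm by a factor bounded uniformly for $s\in[0,1]$.

**Convention.** Implicit constants depend only on $n,p,q$ and $\chi$, with one exception. Whenever we bound $[f]_{W^s_{p,q}}$ *from above*, we assume
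$$0<\theta\le s,\qquad p>\frac{nq}{n+\theta q},\tag{H}$$
and the constant may also depend on $\theta$.

**Theorem 1.** Let $X$ be $E$ or $W$. If $q\le2$, then
$$\varepsilon^{-1/2}[f]_{\dot F^s_{p,q}}\lesssim[f]_{X^s_{p,q}}\lesssim\varepsilon^{-1/q}[f]_{\dot F^s_{p,q}},\qquad
\varepsilon^{-1/q}[f]_{\dot F^s_{p,2}}\lesssim[f]_{X^s_{p,q}}.$$
If $q\ge2$, then
$$\varepsilon^{-1/q}[f]_{\dot F^s_{p,q}}\lesssim[f]_{X^s_{p,q}}\lesssim\varepsilon^{-1/2}[f]_{\dot F^s_{p,q}},\qquad
[f]_{X^s_{p,q}}\lesssim\varepsilon^{-1/q}[f]_{\dot F^s_{p,2}}.$$

### Previous results

For fixed $s$, the equivalence of these seminorms is known; see Triebel [T] and Prats [P]. The interest in $s\to1$ goes back to Bourgain, Brezis and Mironescu [BBM].

For $X=W$ and $p=q$, Theorem 1 is due to Brazke, Schikorra and Yung [BSY], with earlier upper bounds by Gu and Yung [GY]. The paper [BSY] also treats $s\to0$, and asks what happens for $p\ne q$. Domínguez and Milman [DM] gave an interpolation approach to the case $p=q$. Limit formulas for $p\neq q$ were proved by Mohanta [M] and extended by Hu, Li, Yang and Yuan [HLYY].

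The general theorem is the main result of Dughayshim [D, Theorems 1.3, 1.4, 1.9, 1.10]. His lower bounds for $W$ require $s>\theta$ and the dual condition
$$p'>\frac{nq'}{n+\theta q'}.\tag{H$'$}$$
I know of no other proof for $E$, or for $W$ with general $p,q$.

### What is new

Define
$$S_k=\Big(\sum_{j\le k}|2^j\Delta_jf|^2\Big)^{1/2},\qquad G=\Big(\sum_{k\in\mathbb Z}\big(2^{-k\varepsilon}S_k\big)^q\Big)^{1/q}.$$

**Theorem 2.** With the convention above,
$$[f]_{E^s_{p,q}}\approx\|G\|_p\approx[f]_{W^s_{p,q}}.$$

Theorem 1 follows from Theorem 2 by pointwise inequalities for $G$. The complete proof is in Sections 2–4. It quotes only the Fefferman–Stein inequality and the vector-valued Calderón–Zygmund theorem. The proof in [D] uses both of these, together with the following, none of which is needed here:

- the Bui–Candy characterization of $\dot F^s_{p,q}$ by the Poisson kernel [BC], whose proof must be retraced for its dependence on $s$;
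- Peetre maximal functions, and a maximal inequality in iterated mixed norms;
- gradient estimates for harmonic functions;
- a duality theorem for $\dot F^s_{p,q}$, with separate duality arguments for $E$ and $W$.

The conclusion is also stronger. The lower bounds for $W$ hold for all $p,q,s$, so (H$'$) is unnecessary. Moreover $[f]_{E^s_{p,q}}\lesssim[f]_{W^s_{p,q}}$ always holds, whereas [D] obtains this only for $q=2$. Both points are left open in the introduction of [D]. Section 5 recovers the remaining theorems of that introduction.

Several ingredients are borrowed. The use of Littlewood–Paley theory for this problem comes from [GY, BSY]. A continuous analogue of $G$, for $E$ alone, appears in [D, Proposition 3.2]. Lemma 3 is a variant of the classical vector-valued Littlewood–Paley inequality, and its proof is the standard one, also used in [D, Appendix B]. Dividing by a symbol is an old device in approximation theory; see Shapiro [S].

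The simplification comes from letting the Littlewood–Paley multipliers depend on the integration variable $z$ or $t$. At low frequencies they can then absorb the difference operator or the Poisson derivative, and can also undo it.

## 2. Tools

Let $M$ be the Hardy–Littlewood maximal operator and $M_ra=(M|a|^r)^{1/r}$. We use two classical theorems, both of which can be found in [G, §5.6].

**(FS)** (Fefferman–Stein [FS], with exponents $p/r$ and $q/r$.) If $1\le r<\min(p,q)$, then
$$\Big\|\Big(\sum_j(M_ra_j)^q\Big)^{1/q}\Big\|_p\le C_{n,p,q,r}\Big\|\Big(\sum_j|a_j|^q\Big)^{1/q}\Big\|_p.$$

**(CZ)** (Benedek–Calderón–Panzone [BCP].) Let $V_1,V_2$ be separable reflexive Banach spaces. Let $K:\mathbb R^n\to\mathcal L(V_1,V_2)$ be continuous and integrable, with
$$\|K(x)\|\le A|x|^{-n},\qquad\|K(x-z)-K(x)\|\le A|z|\,|x|^{-n-1}\quad(|x|>2|z|).$$
Suppose convolution with $K$ has norm at most $A$ from $L^{p_0}(\mathbb R^n;V_1)$ to $L^{p_0}(\mathbb R^n;V_2)$ for one $p_0\in(1,\infty)$. Then for every $p\in(1,\infty)$ it has norm at most $C_{n,p,p_0}A$ from $L^p(\mathbb R^n;V_1)$ to $L^p(\mathbb R^n;V_2)$.

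Call a smooth function $m$ *adapted to $2^j$* if it is supported in $2^{j-2}\le|\xi|\le2^{j+2}$ and $|\partial^\alpha m|\lesssim2^{-j|\alpha|}$ for $|\alpha|\le n+2$. Integration by parts then gives
$$|\check m(x)|+2^{-j}|\nabla\check m(x)|\lesssim w_j(x):=2^{jn}(1+2^j|x|)^{-n-2}.\tag{1}$$
In particular, $|m(D)a|\lesssim w_j*|a|\lesssim Ma$.

Let $\Omega$ be a countably generated $\sigma$-finite measure space. For a measurable family $(h_\omega)_{\omega\in\Omega}$ of functions on $\mathbb R^n$, write
$$\|h\|_{p,q}=\Big\|\Big(\int_\Omega|h_\omega|^q\,d\omega\Big)^{1/q}\Big\|_p .$$

**Lemma 3.** Let $m_{\omega,j}$ be measurable in $\omega$ and adapted to $2^j$, uniformly in $\omega$ and $j$. Then
$$\Big\|\Big(\sum_j|m_{\omega,j}(D)h_\omega|^2\Big)^{1/2}\Big\|_{p,q}\lesssim\|h\|_{p,q},\tag{2}$$
$$\Big\|\sum_jm_{\omega,j}(D)g_{\omega,j}\Big\|_{p,q}\lesssim\Big\|\Big(\sum_j|g_{\omega,j}|^2\Big)^{1/2}\Big\|_{p,q},\tag{3}$$
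where in (3) the series on the left is assumed to converge pointwise.

*Proof.* By Fatou's lemma we may restrict $j$ to a finite set $J$, provided the constants do not depend on $J$. Regard $K_\omega(x)=(\check m_{\omega,j}(x))_{j\in J}$ as a linear map $H_1\to H_2$: a column $\mathbb C\to\ell^2(J)$ for (2), and a row $\ell^2(J)\to\mathbb C$ for (3). Summing (1) over $j$ gives
$$|K_\omega(x)|\lesssim|x|^{-n},\qquad|\nabla K_\omega(x)|\lesssim|x|^{-n-1}.$$

For fixed $\omega$, convolution with $K_\omega$ is bounded on $L^2$ by Plancherel's theorem, since at most five of the symbols are nonzero at any point. By (CZ) it is bounded on $L^q$, uniformly in $\omega$. Integrating in $\omega$ proves the lemma for $p=q$.

Now let $V_i=L^q(\Omega;H_i)$, and let $K(x)$ be multiplication by $\omega\mapsto K_\omega(x)$. This kernel is continuous and integrable because $J$ is finite. It satisfies the bounds in (CZ) because the $K_\omega$ do so uniformly. Apply (CZ) with $p_0=q$. ∎

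## 3. Proof of Theorem 2

### A common form for the two seminorms

Define a set $Y$ and symbols $\mu_y$, $y\in Y$, by
$$\begin{aligned}
X=E:&\qquad Y=[1,2),&\mu_y(\xi)&=|\xi|e^{-y|\xi|},\\
X=W:&\qquad Y=\{y\in\mathbb R^n:1\le|y|<2\},&\mu_y(\xi)&=e^{iy\cdot\xi}-1.
\end{aligned}$$
Give $\Omega=\mathbb Z\times Y$ the product of counting measure and Lebesgue measure. Substituting $t=2^{-k}y$ or $z=2^{-k}y$ in the definitions gives
$$[f]_{X^s_{p,q}}\approx\|h\|_{p,q},\qquad h_{k,y}=2^{ks}\mu_y(2^{-k}D)f .$$

In both cases, for $0<|\xi|\le4$ and $|\alpha|\le n+2$,
$$|\partial^\alpha\mu_y(\xi)|\lesssim|\xi|^{1-|\alpha|},\qquad Q(\xi):=\int_Y|\mu_y(\xi)|^2\,dy\gtrsim|\xi|^2 .$$
Only the lower bound for $X=W$ needs comment. There $Q(\xi)/|\xi|^2$ is continuous and positive for $\xi\ne0$, and it tends to $\int_Yy_1^2\,dy>0$ as $\xi\to0$.

Put $\nu_y=\overline{\mu_y}/Q$. By the product and quotient rules, in the same range,
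$$|\partial^\alpha\nu_y(\xi)|\lesssim|\xi|^{-1-|\alpha|},\qquad\int_Y\nu_y(\xi)\mu_y(\xi)\,dy=1.$$
If $j\le k$, then on the support of $\tilde\varphi_j$ we have $|2^{-k}\xi|\le4$ and $|2^{-k}\xi|\approx2^{j-k}$. Hence both
$$m_{k,y,j}(\xi)=2^{k-j}\mu_y(2^{-k}\xi)\tilde\varphi_j(\xi)\qquad\text{and}\qquad m'_{k,y,j}(\xi)=2^{j-k}\nu_y(2^{-k}\xi)\varphi_j(\xi)$$
are uniformly adapted to $2^j$. For $j>k$, set both equal to zero.

### The lower bound

Since $\int_Y\nu_y\mu_y\,dy=1$, for $j\le k$ we have
$$2^{-k\varepsilon}2^j\Delta_jf=\int_Ym'_{k,y,j}(D)h_{k,y}\,dy .$$
Minkowski's and Hölder's inequalities give
$$(2^{-k\varepsilon}S_k)^q\lesssim\int_Y\Big(\sum_j|m'_{k,y,j}(D)h_{k,y}|^2\Big)^{q/2}dy .$$
Summing over $k$ and applying (2), we obtain $\|G\|_p\lesssim\|h\|_{p,q}$.

### The upper bound

Put $a_j=2^{js}\Delta_jf$. Inserting $f=\sum_j\Delta_jf$ into the definition of $h$ gives
$$h_{k,y}=\sum_{j\le k}m_{k,y,j}(D)\big[2^{-k\varepsilon}2^j\Delta_jf\big]+\sum_{l\ge1}2^{-ls}\mu_y(2^{-k}D)\tilde\varphi_{k+l}(D)a_{k+l}.\tag{4}$$
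Both series converge pointwise, because $\hat f\in L^1$ and $\mu_y$ is bounded. By (3), the first sum has $\|\cdot\|_{p,q}$-norm $\lesssim\|G\|_p$.

For the second sum, choose $r$ and $\gamma$ as follows.

- If $X=E$, take $r=1$ and $\gamma=-1$.
- If $X=W$, take $1\le r<\min(p,q)$ such that $\gamma:=n(1/r-1/q)<\theta$. This is possible because (H) gives $\theta>\max\{0,\,n(1/p-1/q)\}$.

We claim that for bounded $a$ and $l\ge1$,
$$\Big(\int_Y\big|\mu_y(2^{-k}D)\tilde\varphi_{k+l}(D)a(x)\big|^q\,dy\Big)^{1/q}\lesssim2^{l\gamma}M_ra(x).\tag{5}$$
By translation and dilation we may assume $x=0$ and $k=0$.

If $X=E$, then $\mu_y$ and its derivatives decay exponentially. So $2^l\mu_y\tilde\varphi_l$ is uniformly adapted to $2^l$, and (5) follows from (1).

If $X=W$, the expression inside the absolute value is $u(y)-u(0)$, where $u=\tilde\varphi_l(D)a$. We have $|u(0)|\lesssim Ma(0)$. Let $B$ be the ball of radius $4$ about the origin. For $|y|<2$ and $z\notin B$ we have $w_l(y-z)\lesssim|z|^{-n-2}$, so
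$$|u(y)|\lesssim\big(w_l*|a\mathbf 1_B|\big)(y)+Ma(0).$$
Young's convolution inequality gives
$$\big\|w_l*|a\mathbf 1_B|\big\|_q\lesssim2^{ln(1/r-1/q)}\|a\|_{L^r(B)}\lesssim2^{l\gamma}M_ra(0).$$
Since $Ma\le M_ra$ and $\gamma>0$, this proves (5).

By (5) and (FS), the second sum in (4) has $\|\cdot\|_{p,q}$-norm at most a constant times
$$\sum_{l\ge1}2^{-l(s-\gamma)}\,\Big\|\Big(\sum_k|a_k|^q\Big)^{1/q}\Big\|_p .$$
The geometric series is bounded uniformly in $s$, since $s-\gamma\ge1$ for $E$ and $s-\gamma\ge\theta-\gamma>0$ for $W$. The last norm is at most $\|G\|_p$, since $|a_k|\le2^{-k\varepsilon}S_k$. Thus $\|h\|_{p,q}\lesssim\|G\|_p$. ∎

## 4. Proof of Theorem 1

For nonnegative sequences $b,c$ on $\mathbb Z$ and $\rho\ge1$,
$$\|b\|_\rho\|c\|_\rho\le\|b*c\|_\rho,\qquad\|b*c\|_\rho\le\|b\|_1\|c\|_\rho,\qquad\|b*c\|_\rho\le\|b\|_\rho\|c\|_1.\tag{6}$$
The first inequality follows from $\sum x_i^\rho\le(\sum x_i)^\rho$, and the other two from Minkowski's inequality. For $0<\rho\le1$ and nonnegative terms, both of these facts reverse. Hence all three inequalities in (6) reverse.

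Fix $x$, and take
$$\rho=q/2,\qquad b_l=4^{-l\varepsilon}\mathbf 1_{l\ge0},\qquad c_j=|2^{js}\Delta_jf(x)|^2 .$$
Then $(b*c)_k=(2^{-k\varepsilon}S_k(x))^2$, so $G(x)=\|b*c\|_\rho^{1/2}$. Also
$$\|b\|_\rho^{1/2}=(1-2^{-q\varepsilon})^{-1/q}\approx\varepsilon^{-1/q},\qquad\|b\|_1^{1/2}=(1-4^{-\varepsilon})^{-1/2}\approx\varepsilon^{-1/2}.$$
Take square roots in (6), and then $L^p$ norms in $x$. For $q\ge2$ this gives
$$\varepsilon^{-1/q}[f]_{\dot F^s_{p,q}}\lesssim\|G\|_p,\qquad\|G\|_p\lesssim\varepsilon^{-1/2}[f]_{\dot F^s_{p,q}},\qquad\|G\|_p\lesssim\varepsilon^{-1/q}[f]_{\dot F^s_{p,2}}.$$
For $q\le2$ it gives the three reverse inequalities. By Theorem 2, these are the six assertions of Theorem 1. ∎

## 5. The Sobolev estimates and the limit $s\to1$

Theorem 2 contains Theorems 1.13 and 1.14 of [D]. The next corollary contains its Theorems 1.5–1.7 and 1.11 and its Corollaries 1.8 and 1.12.

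**Corollary 4.** Let $X$ be $E$ or $W$. Hypothesis (H) is needed only in (a), and only for $X=W$.

**(a)** If $0\le v<s<\sigma\le1$, then
$$[f]_{X^s_{p,q}}\lesssim(\sigma-s)^{-1/q}[f]_{\dot F^\sigma_{p,2}}+(s-v)^{-1/q}[f]_{\dot F^v_{p,2}}.$$

**(b)** If $\Theta>1$ and $0\le\sigma\le1-\Theta\varepsilon$, then
$$[f]_{\dot F^\sigma_{p,2}}\lesssim\|f\|_p+\Big(\frac{\Theta}{\Theta-1}\Big)^{1/2}\varepsilon^{1/q}[f]_{X^s_{p,q}}.$$

**(c)** Suppose that $f_i\in\mathscr S$ converge weakly in $L^p$ to $f_\infty$, that $s_i\to1^-$, and that
$$\Lambda=\sup_i\big(\|f_i\|_p+(1-s_i)^{1/q}[f_i]_{X^{s_i}_{p,q}}\big)<\infty .$$
Then $f_\infty\in W^{1,p}$ and $\|f_\infty\|_{W^{1,p}}\lesssim\Lambda$.

**(d)** We have
$$\lim_{s\to1^-}\varepsilon^{1/q}[f]_{E^s_{p,q}}=q^{-1/q}\big\||D|f\big\|_p\approx\|\nabla f\|_p .$$

*Proof.* (a) If $\tau\le1$ and $j\le k$, then $2^{j-k}\le2^{(j-k)\tau}$. Therefore
$$2^{-k\varepsilon}S_k\le2^{k(s-\tau)}\Big(\sum_j|2^{j\tau}\Delta_jf|^2\Big)^{1/2}.$$
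Use $\tau=\sigma$ for $k\ge0$ and $\tau=v$ for $k<0$. Sum the two geometric series in the definition of $G$, and apply Theorem 2.

(b) Since $S_k$ increases with $k$, we have $G^q\ge S_k^q\sum_{l\ge k}2^{-l\varepsilon q}$. Thus
$$S_k\lesssim2^{k\varepsilon}\varepsilon^{1/q}G.\tag{7}$$
For $j\ge0$,
$$4^{j(\sigma-1)}\le4^{-j\Theta\varepsilon}=(1-4^{-\Theta\varepsilon})\sum_{k\ge j}4^{-k\Theta\varepsilon}.$$
Together with (7), this gives
$$\sum_{j\ge0}|2^{j\sigma}\Delta_jf|^2\le(1-4^{-\Theta\varepsilon})\sum_{k\ge0}4^{-k\Theta\varepsilon}S_k^2\lesssim\frac{1-4^{-\Theta\varepsilon}}{1-4^{-(\Theta-1)\varepsilon}}\,\varepsilon^{2/q}G^2 .$$
The fraction is at most $\Theta/(\Theta-1)$, by concavity of $t\mapsto1-4^{-t}$. The terms with $j<0$ contribute $\lesssim\|f\|_p$ to the seminorm, by (2) with $\Omega$ a single point. Theorem 2 finishes the proof.

(c) The components of $2^{-j}\xi\,\tilde\varphi_j(\xi)$ are adapted to $2^j$. So (3) with $\Omega$ a single point, followed by (7) and Theorem 2, gives
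$$\|\nabla\chi(2^{-k}D)f\|_p\lesssim\|S_k\|_p\lesssim2^{k\varepsilon}\varepsilon^{1/q}[f]_{X^s_{p,q}}.$$
Apply this to $(f_i,s_i)$ and let $i\to\infty$ with $k$ fixed. The operator $\nabla\chi(2^{-k}D)$ is bounded on $L^p$, so weak lower semicontinuity gives $\|\nabla\chi(2^{-k}D)f_\infty\|_p\lesssim\Lambda$ for every $k$. It also gives $\|f_\infty\|_p\le\Lambda$. As $k\to\infty$, $\chi(2^{-k}D)f_\infty\to f_\infty$ in $L^p$, and the claim follows by weak compactness.

(d) Put $g=|D|f$. The equivalence $\|g\|_p\approx\|\nabla f\|_p$ follows from the classical $L^p$-boundedness of the Riesz transforms. We have $\partial_tP_tf=-P_tg$, and the standard Poisson kernel bounds give $|P_tg|\lesssim Mg$ and $|t\partial_tP_tf|\lesssim Mf$. Hence, for $s\ge1/2$,
$$\varepsilon q\int_0^\infty|t^\varepsilon\partial_tP_tf|^q\,\frac{dt}t=\int_0^1|P_tg|^q\,\varepsilon q\,t^{\varepsilon q-1}\,dt+O\big(\varepsilon(Mf)^q\big).$$
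The probability measures $\varepsilon q\,t^{\varepsilon q-1}dt$ on $(0,1)$ concentrate at $0$ as $\varepsilon\to0$. Also $P_tg\to g$ uniformly as $t\to0$, since $\hat g\in L^1$. So the right side tends to $|g|^q$ pointwise, and it is bounded by $C(Mg+Mf)^q$. Since $Mg+Mf\in L^p$, dominated convergence gives (d). ∎
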